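\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Bd}[1]{\mathcal{B}(#1)}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}
\newcommand{\rcrs}{A \rtimes_{\alpha,r} G}

\begin{document}

\title[Exactness of Crossed Products via Separation]
{Exactness of Crossed Products via Hahn--Banach separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of McKee and Turowska's characterisation of exactness of a reduced crossed product by Schur $A$-multipliers. Both implications follow from one separation argument, and no dilation, extension or factorisation theorem for completely bounded maps is used. We also include a proof of their characterisation of the strong operator approximation property.
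\end{abstract}

\maketitle

\section{Introduction}

\noindent
Ozawa \cite{Oza00}, building on work of Guentner--Kaminker \cite{GK02}, showed that exactness of the reduced $C^*$-algebra of a discrete group $G$ is detected by Schur multipliers supported on finitely many diagonals. McKee--Turowska \cite[Theorem 3.3]{MT21} extended this to reduced crossed products $\rcrs$, using the operator-valued Schur multipliers of \cite{MTT18,MSTT18}. The purpose of this note is to give an elementary proof of their theorem.

The proof in \cite{MT21} uses different tools for the two implications. To pass from multipliers to exactness it combines three results: the equality of the decomposable and completely bounded norms for maps into an injective $C^*$-algebra, the Junge--Le Merdy factorisation of finite rank maps through matrix algebras (\cite{JL99}, \cite[Theorem 12.7]{Pis03}), and Kirchberg's tensor product characterisation of exactness (\cite{Kir95}, \cite[Theorem 3.9.1]{BO08}). The converse uses Ozawa's approximation by vector functionals \cite[Lemma 2]{Oza00}, Stinespring's theorem, and the description of positive Schur $A$-multipliers by dilations \cite[Theorem 2.6]{MSTT18}.

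None of these results is used here. Our starting point is that both implications ask for the same thing: a finite rank approximation has to be replaced by a completely positive one which depends only on a finite corner. Complete positivity is what one implication needs, and the finite corner is what the other needs. We obtain the two together by separation. If there were no such approximation, the Hahn--Banach theorem would give self-adjoint operators which are positive on larger and larger corners, but whose negative parts stay away from zero. Finite rank maps annihilate these negative parts in the limit, and so cannot approximate them.

Several ideas in the proof have earlier sources. The conclusion of the key step, Lemma~\ref{le:corner}, is known: it is a form of Kirchberg's theorem. Passing to a product of algebras modulo null families comes from Kirchberg's work, as presented in \cite[Theorem 1]{Pis95} and \cite[Section 3.9]{BO08}. That route estimates the norms of inverses of compressions, which must then be extended and perturbed to obtain completely positive maps; working with order instead of norm removes those steps. Turning a separating functional into a linear pencil is the method of Effros--Winkler \cite{EW97}. See Kirchberg--R{\o}rdam \cite[Section 4]{KR05} for separation from cones of completely positive maps, and Passer--Paulsen \cite{PP19} for exactness in terms of matrix convexity. The formula associating a multiplier to a map is the one in \cite{MT21}, which goes back to \cite{GK02,Oza00}. For groups, compressions are used to control supports in \cite[Theorem 5.1.6]{BO08}.

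Section~\ref{sec:prelims} contains notation and the passage from maps to multipliers. The separation argument and the exactness theorem are in Section~\ref{sec:exactness}. For completeness, Section~\ref{sec:OAP} proves the companion result \cite[Theorem 4.4]{MT21} on the strong operator approximation property. There we keep the original strategy, and the only saving is that Section~\ref{sec:prelims} supplies the facts it quotes.

\section{Preliminaries}
\label{sec:prelims}

\noindent
We fix a discrete group $G$ and a $C^*$-algebra $A \subset \Bd{\HH}$, which need not be unital. Tensor products of $C^*$-algebras are minimal. We use that they respect inclusions, and that $\|T \otimes \id\| \leq \|T\|_\cb$ for a completely bounded map $T$; this applies in particular to bounded functionals. The negative part of a self-adjoint element $z$ is written $z_-$.

\subsection{Dynamical Systems}

Let $\alpha$ be an action of $G$ on $A$ and put $\LL := \ell^2(G) \otimes \HH$. The formulas
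\[
  \pi(a)(\delta_s \otimes \xi) := \delta_s \otimes \alpha_s\inv(a)\xi , \qquad
  \lambda_r(\delta_s \otimes \xi) := \delta_{rs} \otimes \xi
\]
define representations of $A$ and $G$ on $\LL$ with $\lambda_r \pi(a) \lambda_r^* = \pi(\alpha_r(a))$. The reduced crossed product $\rcrs$ is the closed linear span of the spaces $B_r := \pi(A)\lambda_r$, $r \in G$.

We regard an operator $x$ on $\LL$ as a matrix $(x_{s,t})_{s,t \in G}$ over $\Bd{\HH}$. Then
\begin{equation}\label{eq:entries}
  \big(\pi(a)\lambda_r\big)_{s,t} =
  \begin{cases}
    \alpha_s\inv(a) & \text{if } st\inv = r , \\
    0 & \text{otherwise,}
  \end{cases}
\end{equation}
so elements of $\rcrs$ have their entries in $A$. Let $E_r(x)$ be the matrix which agrees with $x$ where $st\inv = r$ and is zero elsewhere. Its norm is the supremum of the norms of its entries. Thus $E_r$ is a contraction on $\Bd{\LL}$, and it is the identity on $B_r$.

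\subsection{Multipliers}
\label{ssec:multipliers}

A bounded function $\varphi : G \times G \to \CB(A,\Bd{\HH})$ acts on matrices over $A$ by
\[
  S_\varphi(x) := \big( \varphi(s,t)(x_{s,t}) \big)_{s,t \in G} .
\]
It is a \emph{Schur $A$-multiplier} if $S_\varphi$ is completely bounded on the finitely supported matrices, or equivalently on their closure $\mathcal{K}(\ell^2(G)) \otimes A$. The completely bounded norm there is denoted $\|\varphi\|_\Sch$, and $\varphi$ is \emph{positive} if $S_\varphi$ is completely positive there.

The norm of an operator matrix is the supremum of the norms of its finite corners, and entrywise maps commute with taking corners. Hence $S_\varphi$ acts, with the same completely bounded norm, on all bounded matrices over $A$. In particular it maps $\rcrs$ into $\Bd{\LL}$.

\begin{lemma}\label{le:transfer}
For a completely bounded map $\theta : \rcrs \to \Bd{\LL}$ put
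\[
  \varphi_\theta(s,t)(a) := \theta\big( \lambda_s \pi(a) \lambda_t^* \big)_{s,t} , \quad s,t \in G,\ a \in A .
\]
Then $\varphi_\theta$ is a Schur $A$-multiplier with $\|\varphi_\theta\|_\Sch \leq \|\theta\|_\cb$, and it is positive if $\theta$ is completely positive. On $B_r$ we have $S_{\varphi_\theta} = E_r \circ \theta$.
\end{lemma}
\begin{proof}
Put $\gamma(x) := (\lambda_s \pi(x_{s,t}) \lambda_t^*)_{s,t}$. For each finite $F \subset G$ this is a $*$-homomorphism $M_F(A) \to M_F(\rcrs)$. Let $V : \LL \to \ell^2(G) \otimes \LL$ be the isometry $\delta_s \otimes \xi \mapsto \delta_s \otimes \delta_s \otimes \xi$. Comparing entries gives
\begin{equation}\label{eq:transfer}
  S_{\varphi_\theta}(x) = V^* (\id \otimes \theta)\big( \gamma(x) \big) V
\end{equation}
for $x \in M_F(A)$, which proves the norm bound and positivity. The last assertion follows from \eqref{eq:entries} and $\lambda_s \pi(\alpha_s\inv(a)) \lambda_t^* = \pi(a)\lambda_{st\inv}$.
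\end{proof}

\section{Exactness}
\label{sec:exactness}

\noindent
As in \cite{MT21}, a $C^*$-algebra is \emph{exact} if some faithful representation of it is a point-norm limit of compositions of two completely positive contractions, the first into a matrix algebra and the second out of it. The corresponding notion for dynamical systems is \cite[Definition 3.1]{MT21}.

\begin{definition}\label{de:exact}
The system $(A,G,\alpha)$ is \emph{exact} if it admits a net $(\varphi_i)_i$ of Schur $A$-multipliers with the following properties:
\begin{enumerate}[i.]
  \item $\sup_i \|\varphi_i\|_\Sch < \infty$;
  \item each $\varphi_i$ vanishes outside $\{(s,t) : st\inv \in R_i\}$ for some finite $R_i \subset G$;
  \item $\sup_{st\inv \in R} \| \varphi_i(s,t)(\alpha_s\inv(a)) - \alpha_s\inv(a) \| \to 0$ whenever $a \in A$ and $R \subset G$ is finite;
  \item for fixed $i$ and $r$, the functions $s \mapsto \varphi_i(s,r\inv s)(\alpha_s\inv(a))$, $a \in A$, form a finite-dimensional subspace of $\ell^\infty(G,\Bd{\HH})$.
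\end{enumerate}
\end{definition}

\begin{remark}\label{re:dictionary}
{\rm
By \eqref{eq:entries}, $S_{\varphi_i}(\pi(a)\lambda_r)$ is supported on one diagonal, where its entries are $\varphi_i(s,r\inv s)(\alpha_s\inv(a))$. So conditions (ii), (iii) and (iv) say, respectively, that $S_{\varphi_i}$ vanishes on $B_r$ for all but finitely many $r$, that $S_{\varphi_i}(x) \to x$ for $x$ in each $B_r$, and that $S_{\varphi_i}$ has finite rank on each $B_r$.
}
\end{remark}

The next lemma gives both directions of the theorem.

\begin{lemma}\label{le:corner}
Let $\LL$ be any Hilbert space, $B \subset \Bd{\LL}$ a $C^*$-algebra, and $\PP$ an upward directed set of finite rank projections on $\LL$ converging strongly to $1$. Suppose that some embedding of $B$ in a $C^*$-algebra $C$ is the point-norm limit of finite rank maps $T_i : B \to C$ with $\sup_i \|T_i\|_\cb < \infty$. Then the inclusion $B \subset \Bd{\LL}$ is a point-norm limit of maps
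\[
  x \mapsto \psi(pxp) ,
\]
where $p \in \PP$ and $\psi : \Bd{p\LL} \to \Bd{\LL}$ is a completely positive contraction. In particular $B$ is exact.
\end{lemma}
\begin{proof}
We may assume $1_\LL \in B$: otherwise adjoin a new unit to $B$ and $C$ and put $T_i(1) = 1$. Fix $\epsilon > 0$ and self-adjoint $x_1, \ldots, x_m \in B$ with $x_1 = 1$. It suffices to find $p \in \PP$ and a completely positive $\psi$ with
\[
  \| \psi(p x_k p) - x_k \| \leq \epsilon , \quad k = 1, \ldots, m ,
\]
since then $\|\psi\| = \|\psi(p)\| \leq 1 + \epsilon$ and we may divide by $1+\epsilon$. Suppose there is no such pair.

\emph{Separation.} Fix $p \in \PP$. As $\psi$ runs over the completely positive maps, the tuples $(\psi(p x_k p))_k$ form a convex cone in $\Bd{\LL}_{\rm sa}^m$, a space which we give the maximum norm. Since $x_1 = 1$, a bounded net in the cone comes from a bounded net of maps $\psi$, and this has a completely positive point-weak* cluster point. The cone is therefore weak* closed, by the Krein--\v{S}mulian theorem. It misses the weak* compact ball of radius $\epsilon$ about $(x_k)_k$. By the Hahn--Banach theorem there are normal self-adjoint functionals $f_k$ on $\Bd{\LL}$, with $\sum_k \|f_k\| = 1$, such that
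\begin{equation}\label{eq:separate}
  \sum_k f_k(x_k) + \epsilon < 0 \leq \sum_k f_k\big( \psi(p x_k p) \big)
\end{equation}
for every completely positive $\psi$.

The GNS representation of the normal state $\rho := \sum_k |f_k|$ has the form $y \mapsto y \otimes 1$ on some $\LL \otimes \MM_p$, with cyclic unit vector $\xi$. As $-\rho \leq f_k \leq \rho$, each $f_k$ is represented by a self-adjoint contraction $1 \otimes d_{k,p}$ in the commutant, that is, $f_k(y) = \ip{(y \otimes d_{k,p})\xi}{\xi}$. The self-adjoint operator $z_p := \sum_k x_k \otimes d_{k,p}$ therefore satisfies
\[
  \ip{z_p (v \otimes 1)\xi}{(v \otimes 1)\xi} = \sum_k f_k(v^* x_k v) , \quad v \in \Bd{\LL} .
\]
By \eqref{eq:separate} this number is less than $-\epsilon$ when $v = 1$, and non-negative when $v = pv$ (take $\psi(y) = v^* y v$). Since $\xi$ is cyclic, we conclude that
\begin{equation}\label{eq:pencil}
  \| (z_p)_- \| > \epsilon \qquad \text{and} \qquad (p \otimes 1) z_p (p \otimes 1) \geq 0 .
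\end{equation}

\emph{The negative part.} Let $D := \prod_{p \in \PP} \Bd{\MM_p}$ be the $C^*$-algebra of bounded families, and $J$ the closed ideal of those tending to zero in norm along $\PP$. Put
\[
  z := \sum_k x_k \otimes (d_{k,p})_p \in B \otimes D ,
\]
and let $\dot z$ be its image in $B \otimes (D/J)$. For $q \in \PP$ the compression $(q \otimes 1) z (q \otimes 1)$ is a finite matrix over $D$. By \eqref{eq:pencil} its coordinates are positive for $p \geq q$, so its negative part has entries in $J$. Thus $(q \otimes 1) \dot z (q \otimes 1) \geq 0$ for all $q$. As the tensor product is spatial and $q \to 1$ strongly, $\dot z \geq 0$.

Hence $w := z_-$ maps to zero in $B \otimes (D/J)$, and so $(\omega \otimes \id)(w) \in J$ for all $\omega \in B^*$. Writing a given $T_i$ as a finite sum $\sum_j \omega_j(\cdot) c_j$, we see that the coordinates of
\[
  (T_i \otimes \id)(w) = \sum_j c_j \otimes (\omega_j \otimes \id)(w)
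\]
tend to zero along $\PP$. The bound on $\|T_i\|_\cb$ gives $(T_i \otimes \id)(w) \to w$ in the norm of $C \otimes D$, so the coordinates of $w$ tend to zero too. But these coordinates are the operators $(z_p)_-$, which contradicts \eqref{eq:pencil}.
\end{proof}

We can now prove \cite[Theorem 3.3]{MT21}, together with the positivity statement of \cite[Remark 3.2]{MT21}.

\begin{theorem}\label{th:exact}
For any action $\alpha$ of a discrete group $G$ on a $C^*$-algebra $A \subset \Bd{\HH}$, these conditions are equivalent:
\begin{enumerate}[i.]
  \item the system $(A,G,\alpha)$ is exact;
  \item the $C^*$-algebra $\rcrs$ is exact.
\end{enumerate}
When they hold, the multipliers in Definition~\ref{de:exact} can be taken positive and of norm at most one.
\end{theorem}
\begin{proof}
(i)$\implies$(ii) The maps $S_{\varphi_i} : \rcrs \to \Bd{\LL}$ are uniformly completely bounded. By Remark~\ref{re:dictionary} they have finite rank and converge pointwise to the inclusion on the span of the $B_r$. By density the same holds on $\rcrs$, which is therefore exact by Lemma~\ref{le:corner}.

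(ii)$\implies$(i) The maps in the definition of exactness satisfy the hypothesis of Lemma~\ref{le:corner}. Apply it with $\PP$ the set of projections onto the spaces $\ell^2(F) \otimes \HH_0$, where $F \subset G$ is finite and $\HH_0 \subset \HH$ is finite-dimensional. We obtain finite rank completely positive contractions $\theta_i(x) = \psi_i(p_i x p_i)$ converging pointwise to the inclusion. If $F_i$ is the finite set belonging to $p_i$, then \eqref{eq:entries} shows that $\theta_i$ vanishes on $B_r$ for $r \notin F_i F_i\inv$.

By Lemma~\ref{le:transfer} the multipliers $\varphi_i := \varphi_{\theta_i}$ are positive, have norm at most one, and satisfy $S_{\varphi_i} = E_r \circ \theta_i$ on $B_r$. Since $E_r$ is a contraction which is the identity on $B_r$, all three conditions in Remark~\ref{re:dictionary} pass from $\theta_i$ to $S_{\varphi_i}$.
\end{proof}

\section{The Operator Approximation Property}
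\label{sec:OAP}

\noindent
A $C^*$-algebra $B$ has the \emph{strong operator approximation property} (SOAP) if there is a net of bounded finite rank maps $\Phi_i : B \to B$ with $(\Phi_i \otimes \id)(x) \to x$ in norm for all $x \in B \otimes \Bd{\ell^2}$. Haagerup--Kraus \cite{HK94} characterised this property of $C^*_r(G)$ by multipliers, and \cite[Theorem 4.4]{MT21} does so for $B = \rcrs$. We keep this meaning of $B$ from now on.

A bounded function $F : G \to \CB(A)$ is a \emph{Herz--Schur $(A,G,\alpha)$-multiplier} if $\pi(a)\lambda_r \mapsto \pi(F(r)(a))\lambda_r$ extends to a completely bounded map $S_F$ on $B$. The following is \cite[Definition 4.2]{MT21}, with its test functionals written out.

\begin{definition}\label{de:AP}
The system $(A,G,\alpha)$ has the \emph{approximation property} (AP) if it admits a net $(F_i)_i$ of finitely supported Herz--Schur $(A,G,\alpha)$-multipliers such that every $F_i(r)$ has finite rank and
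\[
  f\big( (S_{F_i} \otimes \id)(x) \big) \to f(x) , \quad x \in B \otimes \Bd{\ell^2} ,\ f \in (B \otimes \Bd{\ell^2})^* .
\]
\end{definition}

\begin{theorem}\label{th:SOAP}
For any action $\alpha$ of a discrete group $G$ on a $C^*$-algebra $A$, these conditions are equivalent:
\begin{enumerate}[i.]
  \item the system $(A,G,\alpha)$ has the AP;
  \item the $C^*$-algebra $\rcrs$ has the SOAP.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii) The maps $S_{F_i}$ have finite rank. Given $x_1, \ldots, x_m \in B \otimes \Bd{\ell^2}$, the tuples $((S_{F_i} \otimes \id)(x_k))_k$ converge weakly to $(x_k)_k$. By the Hahn--Banach theorem their convex combinations approximate it in norm.

(ii)$\implies$(i) Let $(\Phi_i)_i$ implement the SOAP. Since
\[
  \Big\| \sum_j \omega_j(\cdot) y_j \Big\|_\cb \leq \sum_j \|\omega_j\| \|y_j\| ,
\]
each $\Phi_i$ is within $1/n$, in completely bounded norm, of a finite rank map into the algebraic span of the $B_r$. After reindexing by the pairs $(i,n)$, we may assume that $\Phi_i$ itself maps into this span.

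Put $F_i(r)(a) := \Phi_i(\pi(a)\lambda_r)_{e,r\inv}$, the coefficient of $\lambda_r$ in $\Phi_i(\pi(a)\lambda_r)$. Then $F_i$ is finitely supported, and each $F_i(r)$ is bounded and of finite rank. Moreover $\pi(F_i(r)(a))\lambda_r = E_r(\Phi_i(\pi(a)\lambda_r))$. By Lemma~\ref{le:transfer}, $F_i$ is a Herz--Schur multiplier and $S_{F_i}$ is the restriction of $S_{\varphi_{\Phi_i}}$ to $B$.

The entrywise map $\gamma$ in the proof of that lemma is completely contractive on finite corners, hence on $B$. It sends $y \in B_r$ to $u_r \otimes y$, where $u_r$ is left translation on $\ell^2(G)$. So $\gamma(B) \subset C^*_r(G) \otimes B$, and \eqref{eq:transfer} holds on $B$, again by comparing entries. Let $x \in B \otimes \Bd{\ell^2}$ and $\hat x := (\gamma \otimes \id)(x)$. Applying \eqref{eq:transfer} with $\theta = \Phi_i - \id$ gives
\[
  \| (S_{F_i} \otimes \id)(x) - x \| \leq \| (\id \otimes \Phi_i \otimes \id)(\hat x) - \hat x \| .
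\]
Now $\hat x \in C \otimes B \otimes \Bd{\ell^2}$ for some separable $C^*$-subalgebra $C \subset C^*_r(G)$. Since $C \otimes \Bd{\ell^2}$ embeds in $\Bd{\ell^2}$, the right-hand side tends to zero.
\end{proof}

\end{document}
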